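\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\title[Stability of quasi-geostrophic dipoles]{Orbital stability of three-dimensional quasi-geostrophic dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove nonlinear orbital stability of Berestov's spherical dipole for the three-dimensional quasi-geostrophic equation, under odd perturbations of one sign in each half-space. More generally, we construct least-action dipoles with potential vorticity $(\phi-Wy-\gamma)_+^q$ for every speed $W>0$, flux $\gamma\ge0$ and exponent $0\le q<5$. The family contains pairs of patches and a touching patch of Sadovskii type. Each dipole is shown to be stable individually, modulo translation along its direction of motion; among touching patches we select those of least volume. Uniqueness of the minimizer is not assumed. It is replaced by a rigidity statement for minimizers with the same conserved quantities, whose main ingredients are a momentum identity on the symmetry plane and a count of nodal domains.
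\end{abstract}
\maketitle

\section{Introduction}
Long-lived translating dipoles, or modons, are basic coherent structures of rotating stratified fluids, and their stability is an old question in geophysical fluid dynamics. For uniform rotation and stratification the model is the three-dimensional quasi-geostrophic equation
\begin{equation}\label{eq:QG}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad
 u=(\partial_y\phi,-\partial_x\phi,0),\qquad
 -\Delta\phi=\omega\quad\text{in }\R^3 .
\end{equation}
Here $X=(x,y,z)$, the variable $z$ is vertical, and $\omega$ is the potential vorticity. Each horizontal layer is transported within itself, and the layers interact through the Laplacian. We consider functions $\omega$ which are odd in $y$ and nonnegative in $H=\{y>0\}$, and we identify them with their restrictions to $H$. Such a function translates in the $x$ direction with speed $W>0$ if
\begin{equation}\label{eq:steady}
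 \omega=F(\psi),\qquad \psi=\phi-Wy-\gamma\qquad\text{in }H,
\end{equation}
for a constant $\gamma\ge0$. We take $F(t)=t_+^q$ with $0\le q<5$, where $q=0$ means $F=\one_{(0,\infty)}$. The set $\Omega=\{\psi>0\}$ is the \emph{core}, and the plane $y=0$ is the \emph{wall}.

For $q=1$ and $\gamma=0$ there is an explicit solution. If $R=4.4934\ldots$ is the first positive root of $\tan R=R$ and $r=|X|$, it is
\begin{equation}\label{eq:Berestov}
 \omega_B(X)=\frac{3W}{|\cos R|}\,\frac{\sin r-r\cos r}{r^3}\;y\,\one_{\{r<R\}}.
\end{equation}
This is Berestov's spherical modon \cite{Ber} in the case of constant Coriolis parameter; see also Vi\'udez \cite{Viu}. Solutions of this type have been found robust in simulations \cite{Las}. On the other hand, several early stability proofs for dipoles were refuted by Nycander \cite{Nyc}. The rigorous theory of \eqref{eq:QG} includes global regularity \cite{BB,Chae} and rotating patches near bodies of revolution \cite{GHM}. We know of no stability theorem for a translating solution.

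Much more is known in two dimensions. Burton, Nussenzveig Lopes and Lopes Filho \cite{BNL} proved stability of sets of energy-maximizing vortex pairs. Abe and Choi \cite{AC} proved stability of the Lamb dipole, whose uniqueness theory goes back to Burton \cite{Bur}, and Lai, Qin and Zhan \cite{LQZ} treated its shallow-water counterpart. Touching patches were constructed by Choi, Jeong and Sim \cite{CJS} and by Huang and Tong \cite{HT}. The closest work to ours is that of Abe, Choi, Jeong, Sim and Woo \cite{ACJSW}, who obtained touching planar dipoles with power nonlinearities and proved stability of the set of maximizers. A family with positive flux is studied in \cite{AJQZ}, where uniqueness is proved near the Lamb dipole and for large impulse.

A variational argument by itself controls only the distance to the set of all optimizers. For \eqref{eq:Berestov} this set can be computed. For the other values of $(q,\gamma)$ the profiles are not explicit and there is no small parameter, so a solution could conceivably wander along a continuum of optimizers. It could also drift in the vertical direction, since the variational problem is invariant under vertical translation. The main point of this paper is to exclude both possibilities.

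\subsection{Outline of the proof}

\paragraph{1. The variational problem.}
We maximize the action along dilations and minimize the result over all nonnegative vorticities. This prescribes $W$ and $\gamma$ in advance. Minimizing sequences are compact up to translations parallel to the wall, by an argument in the style of \cite{Lions,BNL,AC}.

\paragraph{2. Identities on the wall.}
A minimizer is rotationally symmetric about a line normal to the wall. Its velocity $V$ on the wall is radially decreasing, and both $\int V$ and $\int V^2$ are determined by the circulation.

\paragraph{3. Nodal domains.}
If two minimizers have equal circulation, they also have equal impulse. Together with Step 2, this forces the difference of their stream functions to have at least three nodal domains. Minimality allows only two when $F$ is convex. For $q<1$ and $\gamma>0$ the same argument applies to the linearized equation. The use of boundary identities against a bound on nodal domains is modelled on Lin's work on the planar Lane--Emden problem \cite{Lin}.

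\paragraph{4. The layers.}
The flow preserves the distribution of $\omega$ in each layer. This prevents vertical drift. In the remaining case $q<1$, $\gamma=0$, it also determines the core.

\subsection{Ground states}
Fix $q$, $W$ and $\gamma$, and write $\xi=(x,z)$ and $\rho=|\xi|$. Integrals with no indicated domain are over $H$. Let $G$ be the Dirichlet Green function of $H$. The energy, impulse and circulation are
\[
 E(\omega)=\frac12\int\omega\,G\omega,\qquad I(\omega)=\int y\,\omega,\qquad \kappa(\omega)=\int\omega .
\]
If $q>0$, put $p=1+1/q$ and $S(\omega)=\frac1p\int\omega^p$. If $q=0$, put $p=2$ and $S=0$. In both cases $p>6/5$. Set
\[
 a=S+\gamma\kappa,\qquad b=WI,\qquad \cA=a+b-E,\qquad K=3a+4b-5E,
\]
where the term $\gamma\kappa$ is omitted if $\gamma=0$. We call $\omega\ge0$ \emph{admissible} if $a(\omega)+b(\omega)<\infty$ and, when $q=0$, also $\omega\le1$. The action of the dilation $\omega(\cdot/t)$ is $at^3+bt^4-Et^5$. We define
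\begin{equation}\label{eq:level}
 \cM(\omega)=\max_{t>0}\,(at^3+bt^4-Et^5),\qquad
 c=\inf\{\cM(\omega):\omega\ne0\text{ admissible}\}.
\end{equation}
The maximum is attained at $t=1$ exactly when $K(\omega)=0$. A \emph{ground state} is an admissible $\omega\neq0$ with $K(\omega)=0$ and $\cA(\omega)=c$.

\begin{proposition}[Existence and shape]\label{prop:exist}
Ground states exist. Each one is bounded, has bounded support, and solves \eqref{eq:steady} with $\phi=G\omega$. After a translation in $\xi$ it depends only on $(\rho,y)$ and is nonincreasing in $\rho$; we then call it \emph{centred}. Moreover:
\begin{enumerate}
\item if $\gamma=0$, the core is adjacent to a disc in the wall;
\item if $q=1$ and $\gamma=0$, the only centred ground state is $\omega_B$;
\item there is a ground state of least circulation.
\end{enumerate}
\end{proposition}

For $q=\gamma=0$ this gives a three-dimensional Sadovskii patch.

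\subsection{Rigidity and the main theorem}
Distances will be measured in the norm
\[
 \|f\|=\int(1+y)|f|+\|f\|_{L^p(H)}.
\]

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $\omega_*$ be a centred ground state.
\begin{enumerate}
\item If $q\ge1$, no other centred ground state has the same circulation.
\item If $q<1$ and $\gamma>0$, then $\omega_*$ is isolated among the centred ground states with the same circulation.
\item If $q<1$ and $\gamma=0$, no other centred ground state has a core of the same area in almost every horizontal layer.
\end{enumerate}
In addition, for fixed $q\ge1$ and $W$, the centred ground state is unique for almost every $\gamma>0$.
\end{proposition}

For bounded, compactly supported data, a solution of \eqref{eq:QG} always means the global Lagrangian solution of Yudovich type, recalled in Section~\ref{sec:stab}. Write $e_1=(1,0,0)$.

\begin{theorem}\label{thm:main}
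Let $0\le q<5$, $W>0$ and $\gamma\ge0$, and let $\omega_*$ be a ground state. If $q=\gamma=0$, assume that it has least circulation. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\omega_0$ be bounded, compactly supported, odd in $y$ and nonnegative in $H$, with $\omega_0\le1$ if $q=0$. If $\|\omega_0-\omega_*\|<\delta$, then the solution of \eqref{eq:QG} with datum $\omega_0$ satisfies
\begin{equation}\label{eq:stability}
 \inf_{s\in\R}\|\omega(t,\cdot+se_1)-\omega_*\|<\varepsilon\qquad\text{for all }t\in\R .
\end{equation}
In particular, Berestov's dipole \eqref{eq:Berestov} is orbitally stable in this class.
\end{theorem}

No symmetry in $x$ or $z$ is required of the perturbation. The same shift $s$ serves all layers, so the dipole remains vertically aligned for all time. We do not treat perturbations that break the odd symmetry or the sign condition, and we do not prove uniqueness of the ground state for every $(q,\gamma)$.

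\section{The variational problem and its compactness}\label{sec:var}

\subsection{The energy estimate}
Let $\cH$ be the completion of $C_c^\infty(H)$ in the norm $\|\nabla\varphi\|_2$. Put $h=Wy+\gamma$ and $\cF(t)=t_+^{q+1}/(q+1)$. Interpolation between the inequalities of Hardy and Sobolev gives
\begin{equation}\label{eq:HS}
 \int|\varphi|^m y^{m/2-3}\le C\|\nabla\varphi\|_2^m,\qquad 2\le m\le6,\quad\varphi\in\cH .
\end{equation}
For $m\ge q+1$ we have the pointwise bound
\begin{equation}\label{eq:pointwise}
 \varphi^{q+1}\le C\,y^{\,q+4-3m/2}\,\varphi^m y^{m/2-3}\qquad\text{on }\{\varphi>Wy\}.
\end{equation}
The first power of $y$ disappears for $m=m_0:=\frac23(q+4)$, and $\max\{2,q+1\}<m_0<6$. Young's inequality therefore yields, for admissible $\omega$,
\begin{equation}\label{eq:Young}
 \int\omega\varphi\le a+b+\int\cF(\varphi-h)\le a+b+C\|\nabla\varphi\|_2^{m_0}.
\end{equation}
The first inequality is an equality for $\omega=F(\varphi-h)$, and this function is admissible by \eqref{eq:HS}--\eqref{eq:pointwise}.

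It follows that every admissible $\omega$ lies in the dual space $\cH'$. Thus $\phi=G\omega\in\cH$ and $2E=\|\nabla\phi\|_2^2$. Taking $\varphi=\phi$ in \eqref{eq:Young} gives $\cA\ge E-CE^{m_0/2}$. Since $E$ takes every positive value along a family of dilations, $c>0$.

As a function of $(a,b,E)$, the maximum in \eqref{eq:level} is continuous for $a,b\ge0$ and $E>0$. If also $b>0$, it is attained at the simple positive root of $3a+4bt-5Et^2$ and is smooth. At a triple with $K=0$ its gradient is $(1,1,-1)$, and near such a triple
\begin{equation}\label{eq:MA}
 \cM=\cA+O(K^2).
\end{equation}

\begin{lemma}\label{lem:triple}
Let $(a,b,E)$ be a limit of triples of admissible functions, with $E>0$ and $3a+4b\le5E$. Then $2a+b\ge5c$, and equality requires $3a+4b=5E$.
\end{lemma}
\begin{proof}
By continuity the maximum in \eqref{eq:level} is at least $c>0$. It is attained at some $t\le1$, with $t<1$ if $3a+4b<5E$, and it equals $(2at^3+bt^4)/5$.
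\end{proof}

\subsection{The Euler--Lagrange equation}
\begin{lemma}\label{lem:EL}
A ground state solves \eqref{eq:steady} and has a bounded core. Its stream function is bounded in $C^{1,1/2}(\overline H)$ by a constant depending only on $q,W,\gamma$.
\end{lemma}
\begin{proof}
Let $\eta$ be admissible, and apply $\cM\ge c$ to $\omega+s(\eta-\omega)$ as $s\downarrow0$. Since $a$ is convex and $\cM$ is increasing in $a$, we obtain
\[
 a(\omega)+b(\omega)-\int\omega\phi\le a(\eta)+b(\eta)-\int\eta\phi .
\]
With $\eta=F(\psi)$, this shows that the first inequality in \eqref{eq:Young} is an equality for $\varphi=\phi$. For $q>0$ it follows that $\omega=F(\psi)$. For $q=0$ it follows that $\omega=1$ on $\{\psi>0\}$ and $\omega=0$ on $\{\psi<0\}$. On $\{\psi=0\}$ we have $\omega=-\Delta\psi=0$ almost everywhere, since $\psi\in W^{2,2}_{\rm loc}$.

We have $2a+b=5\cA-K=5c$, so $5E=3a+4b\le20c$. The odd extension of $\phi$ is thus bounded in $L^6(\R^3)$, and $|\Delta\phi|\le1+|\phi|^q$. Because $q<5$, the usual bootstrap on unit balls gives uniform local $W^{2,r}$ bounds for every finite $r$. This proves the $C^{1,1/2}$ bound. Since $\nabla\phi\in L^2$, it follows that $\nabla\phi\to0$ at infinity. As $\phi$ is bounded and vanishes on the wall, $\phi/y\to0$ at infinity. Hence the core is bounded.
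\end{proof}

\subsection{Minimizing sequences}
\begin{proposition}\label{prop:compact}
Let $\omega_n$ be admissible, with $\cA(\omega_n)\to c$ and $K(\omega_n)\to0$. After passing to a subsequence and translating in $\xi$, there is a ground state $\omega$ such that $\omega_n\to\omega$ almost everywhere and $y\omega_n\to y\omega$ in $L^1$. If $q>0$, then $\omega_n\to\omega$ in $L^p$. If $\gamma>0$, then $\kappa(\omega_n)\to\kappa(\omega)$.
\end{proposition}
\begin{proof}
Since $5\cA-K=2a+b$, we may assume that the triples of $\omega_n$ converge to $(a_\infty,b_\infty,E_\infty)$, where
\[
 2a_\infty+b_\infty=5c,\qquad 5E_\infty=3a_\infty+4b_\infty>0 .
\]
Let $\phi_n=G\omega_n$. Suppose first that every sequence of $\xi$-translates of $\phi_n$ tends weakly to zero. We claim that $\int\cF(\lambda\phi_n-h)\to0$ for each $\lambda>0$.

By \eqref{eq:HS}--\eqref{eq:pointwise} with $m=\max\{2,q+1\}$, the region $y<\delta$ contributes at most a constant times a positive power of $\delta$. The same is true of the region $y>1/\delta$, by the choice $m=6$. The remaining slab contributes at most $C_\delta\int_{\{y<1/\delta\}}\phi_n^{m_0}$. Divide $\{0<y<1/\delta\}$ into boxes $B$ over unit squares. The inequalities of Sobolev and Hardy give
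\[
 \int_{\{y<1/\delta\}}\phi_n^{m_0}\le C_\delta\,\|\nabla\phi_n\|_2^2\,\sup_B\|\phi_n\|_{L^{m_0}(B)}^{m_0-2},
\]
and the supremum tends to zero by Rellich's theorem. This proves the claim. Now \eqref{eq:Young} with $\varphi=\lambda\phi_n$ gives $2\lambda E_\infty\le a_\infty+b_\infty$ for every $\lambda$, which is impossible.

After translation we may therefore assume that $\omega_n\rightharpoonup\omega\ne0$ in $\cH'$ and in $L^p$ of bounded sets. The limit is admissible by lower semicontinuity. Since $p>6/5$, we have $\omega_n\one_{B_r}\to\omega\one_{B_r}$ strongly in $\cH'$ for each ball $B_r$. Also $\omega\one_{B_r}\to\omega$ in $\cH'$ as $r\to\infty$, by dominated convergence in the double integral defining $E$. Choose $r_n\to\infty$ so slowly that $\omega_n\one_{B_{r_n}}\to\omega$ in $\cH'$. The remainders $\omega_n\one_{H\setminus B_{r_n}}$ then tend weakly to zero.

Let $(a',b',E')$ be the triple of $\omega$, and let $(a'',b'',E'')$ be a subsequential limit of the triples of the remainders. Then
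\[
 a'+a''\le a_\infty,\qquad b'+b''\le b_\infty,\qquad E'+E''=E_\infty .
\]
The corresponding values of $K$ satisfy $K'+K''\le0$. If $K'>0$, then $K''<0$, and Lemma~\ref{lem:triple} gives $2a''+b''\ge5c$. This is impossible because $b'>0$. Hence $K'\le0$, and the same lemma gives $a'=a_\infty$, $b'=b_\infty$ and $K'=0$. Thus $\omega$ is a ground state.

By lower semicontinuity, each of $S$, $\gamma\kappa$ and $I$ converges along the sequence to its value at $\omega$. For $q>0$ this gives strong convergence in $L^p$. For $q=0$, Lemma~\ref{lem:EL} shows that $\omega$ is a characteristic function, so $|\omega_n-\omega|=(1-2\omega)(\omega_n-\omega)$ tends to zero in $L^1_{\rm loc}$. In both cases a subsequence converges almost everywhere. Scheff\'e's lemma then gives $y\omega_n\to y\omega$ in $L^1$.
\end{proof}

\section{Symmetry and the identities on the wall}\label{sec:sym}

\subsection{Rearrangement}
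Direct integration shows that, for any unit vector $e\in\R^3$,
\begin{equation}\label{eq:lift}
 G(X,X')=\frac{yy'}{8\pi^2}\int_{\mathbb S^2}\frac{\dd\theta}{(|\xi-\xi'|^2+|ye-y'\theta|^2)^{3/2}} .
\end{equation}
In particular, $G$ is strictly decreasing in $|\xi-\xi'|$.

We use the strict Riesz inequality \cite[Theorems 3.7 and 3.9]{LL}. It states that if $k\ge0$ is radial and strictly decreasing, and $f,g\ge0$ are nonzero and integrable, then $\iint f(\xi)k(\xi-\xi')g(\xi')$ does not decrease when $f$ and $g$ are replaced by their symmetric decreasing rearrangements. If the integral is finite and unchanged, then $f$ and $g$ are translates of their rearrangements by a common vector.

Rearrange a ground state in $\xi$, for each fixed $y$. This preserves $a$ and $b$ and does not decrease $E$. Since $\cM$ is strictly decreasing in $E$, equality must hold for almost every pair of slices. The nonzero slices therefore have a common centre, and the ground state is centred after a translation.

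For a centred ground state, define the wall velocity
\[
 V(\xi)=\partial_y\phi|_{y=0}=\frac1{2\pi}\int\frac{y'\,\omega(X')}{(|\xi-\xi'|^2+y'^2)^{3/2}}\dd X' .
\]
The convolution of a strictly decreasing radial kernel with a nonzero symmetric decreasing function is strictly decreasing. Hence $V$ and $\phi(\cdot,y)$, $y>0$, are strictly decreasing in $\rho$. Moreover, $-\partial_x\phi$ is nonnegative and superharmonic in $\{x>0,\ y>0\}$. The strong maximum principle and Hopf's barrier give, on each compact subset of $H$,
\begin{equation}\label{eq:Hopf}
 -\partial_\rho\psi\ge c_0\,\rho\qquad\text{for some }c_0>0 .
\end{equation}
Consequently $\{\psi=0\}$ has measure zero, and $\{\psi<0\}$ is connected and dense in $H\setminus\Omega$.

\subsection{Circulation, momentum and impulse}
\begin{lemma}\label{lem:wall}
Every centred ground state satisfies
\begin{equation}\label{eq:wall}
 \int_{\R^2}V\dd\xi=\kappa,\qquad \int_{\R^2}V^2\dd\xi=2W\kappa .
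\end{equation}
Two ground states with the same circulation have the same impulse.
\end{lemma}
\begin{proof}
The first identity holds because the Poisson kernel has integral one. For the second, integration by parts gives
\[
 \frac12\int_{\R^2}V^2\dd\xi=-\int\Delta\phi\,\partial_y\phi=\int\partial_y\cF(\psi)+W\kappa .
\]
The last integral is zero, since $\cF(\psi)$ is Lipschitz, has bounded support and vanishes on the wall.

Next, every ground state satisfies $2S+2\gamma\kappa+b=5c$. For $q=0$ this determines $b$ from $\kappa$. For $q>0$ we also have $2E=\int\omega(\psi+h)=pS+b+\gamma\kappa$ and $E=S+\gamma\kappa+b-c$. The three relations give $pS=3c-\gamma\kappa$. Thus $\kappa$ determines $S$, and then $b$.
\end{proof}

\subsection{The touching case}\label{sec:touch}
Let $\gamma=0$. We add two dimensions, as is done for vortex rings in \cite{Ni,AF} and for the Lamb dipole in \cite{Bur}. Regard $\zeta=\omega/y$ as a function of $(\xi,Y)\in\R^2\times\R^3$, with $y=|Y|$. By \eqref{eq:lift}, $U=\phi/y$ is the Newtonian potential of $\zeta$ in $\R^5$, and
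\begin{equation}\label{eq:5D}
 8\pi E=\int_{\R^5}\zeta U,\qquad 4\pi I=\int_{\R^5}\zeta,\qquad
 4\pi p\,S=\int_{\R^5}|Y|^{p-2}\zeta^p\quad(q>0).
\end{equation}

Suppose that $q\le1$, and rearrange $\zeta$ in $Y$ for each fixed $\xi$. This preserves $I$ and does not decrease $E$. If $q>0$, it does not increase $S$, because $p\ge2$. If $q=0$, it preserves the constraint $\zeta\le1/|Y|$. For a ground state we therefore have equality in the Riesz inequality. The slices of $\zeta$ are already radial, so they are nonincreasing in $|Y|$. It follows that the core of a centred ground state is, up to a null set,
\begin{equation}\label{eq:subgraph}
 \Omega=\{0<y<f(\xi)\}\qquad(q\le1,\ \gamma=0),
\end{equation}
where $f$ is radial, bounded and compactly supported.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Dilate the terms of a minimizing sequence for \eqref{eq:level} so that $K=0$. Proposition~\ref{prop:compact} gives a ground state. The same proposition and Fatou's lemma prove (3). The equation, the bounds and the symmetry were established above.

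By \eqref{eq:wall}, $V(0)>2W$; see \cite{CJS} for the planar counterpart. If $\gamma=0$, then $\psi=0$ on the wall and $\partial_y\psi>0$ on the disc $\{V>W\}$. This proves (1).

Let $q=1$ and $\gamma=0$. Then $p=2$, and rearrangement in all of $\R^5$ preserves both $I$ and $S$. Hence $\zeta=(U-W)_+$ is radially nonincreasing about the origin. In the ball where it is positive it solves $-\Delta\zeta=\zeta$. Thus this ball has radius $R$, and $\zeta=Ar^{-3}(\sin r-r\cos r)$ there. Outside the ball $U=WR^3/r^3$. Matching the radial derivatives gives $A\cos R=-3W$, which is \eqref{eq:Berestov}.
\end{proof}

\section{The linearized form and its nodal domains}\label{sec:lin}
Fix a centred ground state. For $q>0$ we shall use the inequality
\begin{equation}\label{eq:Picone}
 \int_\Omega|\nabla v|^2\ge\int_\Omega\psi^{q-1}v^2,\qquad v\in H_0^1(\Omega).
\end{equation}
For $v\in C_c^\infty(\Omega)$ the difference of the two sides is $\int\psi^2|\nabla(v/\psi)|^2$, and Fatou's lemma gives the general case. In the rest of this section we assume that $q\ge1$ or $\gamma>0$. The \emph{axis} is the half-line $\{\xi=0,\ y>0\}$.

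\subsection{The potential}
Let $\mu=F'(\psi)$ off the axis, and give the axis measure zero. For $q>0$ this is the function $q\psi^{q-1}\one_\Omega$. For $q=0$ it is surface measure on $\{\psi=0\}$ divided by $|\nabla\psi|$. In all cases $\psi\mu=q\omega$.

The measure $\mu$ is finite. This is clear for $q\ge1$. For $q<1$ we have $\gamma>0$, so $\{\psi\ge0\}$ is compact in $H$, and \eqref{eq:Hopf} gives $\int_0^\infty F'(\psi)\rho\dd\rho\le\|\omega\|_\infty/c_0$ for each $y$.

We record a continuity property of $\mu$. Suppose that $w_n\to0$ in $C^1$ on an open set in which $\nabla\psi\ne0$ on $\{\psi=0\}$. Then, locally in this set and for large $n$,
\begin{equation}\label{eq:mun}
 F(\psi+w_n)-F(\psi)=w_n\mu_n,\qquad \mu_n\rightharpoonup\mu,\qquad \mu_n(B_r(X))\le Cr^2,
\end{equation}
where $\mu_n=\int_0^1F'(\psi+tw_n)\dd t$. Away from the zeros of $\psi$ this is immediate. Near a zero, take $\psi+tw_n$ as one of three coordinates. These charts converge in $C^1$, uniformly in $t$, and $F'$ is a locally finite measure on $\R$. This gives \eqref{eq:mun}.

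\subsection{The second variation}
Let $\cX$ be the space of functions in $\cH$ which are continuous on $\overline H$ and tend to zero at infinity. For $v\in\cX$ put
\[
 \cQ[v]=\int|\nabla v|^2-\int v^2\dd\mu,\qquad
 \Lambda v=\int(2\psi+2\gamma+Wy)\,v\dd\mu .
\]
The weight in $\Lambda$ is positive $\mu$-almost everywhere.

The axis has zero capacity. Hence each $v\in\cX$ is the limit, in $\cH$ and pointwise off the axis, of uniformly bounded smooth functions with compact support in $H$ disjoint from the axis. As $\mu$ is finite, $\cQ$ and $\Lambda$ pass to this limit. In particular, if $v$ is continuous, belongs to $H^1_{\rm loc}(H)$ and solves $-\Delta v=\mu v$ off the axis, then it solves this equation in $H$. If $D$ is a nodal domain of such a $v$, and either $v\in\cX$ or $D\Subset H$, then testing the equation gives
\begin{equation}\label{eq:null}
 v\one_D\in\cX,\qquad\cQ[v\one_D]=0 .
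\end{equation}

\begin{lemma}\label{lem:index}
If $v\in\cX$ and $\Lambda v=0$, then $\cQ[v]\ge0$.
\end{lemma}
\begin{proof}
We may assume that $v$ is smooth and compactly supported away from the axis. Indeed, the condition $\Lambda v=0$ can be restored after approximation by adding a small multiple of a fixed test function.

Set $\omega_\epsilon=F(\psi+\epsilon v)$. By \eqref{eq:mun}, the quotients $(\omega_\epsilon-\omega)/\epsilon$ converge weakly to $v\mu$ and have bounded energy. Also $S(\omega_\epsilon)=q\int\cF(\psi+\epsilon v)$. Therefore
\[
 K(\omega_\epsilon)=\epsilon\int(3\psi+3\gamma+4Wy-5\phi)\,v\dd\mu+o(\epsilon)
 =-\epsilon\Lambda v+o(\epsilon)=o(\epsilon).
\]
Let $\varphi=\phi+\epsilon v$. The equality case of \eqref{eq:Young}, together with $E(\omega_\epsilon)\ge\int\omega_\epsilon\varphi-\frac12\|\nabla\varphi\|_2^2$, gives
\[
 \cA(\omega_\epsilon)\le\frac12\|\nabla\varphi\|_2^2-\int\cF(\varphi-h).
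\]
The right-hand side equals $c$ at $\epsilon=0$. Its derivative is $\epsilon\|\nabla v\|_2^2-\int(\omega_\epsilon-\omega)v=\epsilon\cQ[v]+o(\epsilon)$. By \eqref{eq:MA},
\[
 c\le\cM(\omega_\epsilon)\le c+\tfrac12\epsilon^2\cQ[v]+o(\epsilon^2).\qedhere
\]
\end{proof}

We use unique continuation in the following classical form \cite{Aro}: a solution of $|\Delta v|\le C|v|$ in a connected open set vanishes identically if it vanishes on a nonempty open subset.

\begin{lemma}\label{lem:ucp}
If $v\in\cX$ solves $-\Delta v=\mu v$ and vanishes on a nonempty open set, then $v=0$.
\end{lemma}
\begin{proof}
For $q\ge1$ the potential is bounded and the result just quoted applies. Let $q<1$. The open set meets $\Omega$ or $\{\psi<0\}$. If it meets $\Omega$, then $v$ vanishes on a component of $\Omega$, since $\mu$ is locally bounded there. Near a boundary point of this component off the axis, $\Omega$ is one side of a $C^1$ surface. Thus $\mu v=0$ near that point, so $v$ is harmonic there and hence zero.

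In both cases $v$ vanishes on an open subset of the connected set $\{\psi<0\}$, in which it is harmonic. So $v=0$ on $H\setminus\Omega$. If $q=0$, then $\mu v=0$ and $v=0$. If $q>0$, then $v\in H_0^1(\Omega)$ and $\int|\nabla v|^2=q\int_\Omega\psi^{q-1}v^2$, and \eqref{eq:Picone} gives $v=0$.
\end{proof}

The next lemma is a version of Courant's nodal argument.

\begin{lemma}\label{lem:Courant}
There are no nonzero, nonnegative $v_1,v_2\in\cX$ such that $v_1v_2=0$, $\cQ[v_1]\le0$, $\cQ[v_2]\le0$, and $v_1+v_2$ vanishes on a nonempty open set.
\end{lemma}
\begin{proof}
Such functions have $\int v_i^2\dd\mu>0$, so $\Lambda v_i>0$. Normalize them by $\Lambda v_i=1$ and put $v=v_1-v_2$. Then $\Lambda v=0$ and $\cQ[v]=\cQ[v_1]+\cQ[v_2]\le0$. By Lemma~\ref{lem:index}, all three values are zero and $v$ minimizes $\cQ$ on $\ker\Lambda$. Thus the bilinear form satisfies $\cQ[v,\cdot]=\lambda\Lambda$ for some $\lambda$. Evaluation at $v_1$ gives $\lambda=0$. Hence $-\Delta v=\mu v$, contrary to Lemma~\ref{lem:ucp}.
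\end{proof}

\subsection{A lower bound for the number of nodal domains}
\begin{lemma}\label{lem:three}
Let $v=G\sigma\in\cX$, where $\sigma$ is a finite signed measure on $H$ with bounded support. Assume that $v$ depends only on $(\rho,y)$, is $C^1$ near the wall, and vanishes on no nonempty open set. Let $N=\partial_yv|_{y=0}$. Suppose that
\begin{equation}\label{eq:moments}
 \int\dd\sigma=0,\qquad\int y\dd\sigma=0,\qquad\int_{\R^2}N g\dd\xi=0
\end{equation}
for some bounded, strictly decreasing function $g=g(\rho)$. Then $v$ takes both signs, and one of the sets $\{v>0\}$, $\{v<0\}$ is disconnected.
\end{lemma}
\begin{proof}
The function $v$ is harmonic outside a bounded set. If $N\equiv0$, its Cauchy data would vanish on the distant part of the wall, and $v$ would vanish on an open set. Thus $N\not\equiv0$.

Since $\int N\dd\xi=\int\dd\sigma=0$, we have $\int N\,(g-g(\rho_0))\dd\xi=0$ for every $\rho_0$. Hence $N$ changes sign at least twice. After replacing $v$ by $-v$ if necessary, there are $0<\rho_1<\rho_2<\rho_3$ with
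\[
 N(\rho_1)>0,\qquad N(\rho_2)<0,\qquad N(\rho_3)>0 .
\]
The function $v$ has the same signs just above these points.

Suppose that $\{v>0\}$ and $\{v<0\}$ are both connected. Then so are their images in the $(\rho,y)$ plane. Join $(\rho_1,0)$ to $(\rho_3,0)$ by a simple arc whose interior lies in $\{v>0\}$. Together with the segment of the wall between them, it forms a Jordan curve which encloses the points just above $(\rho_2,0)$. Therefore $\{v<0\}$ is bounded.

On the other hand, expanding $G$ in spherical harmonics gives, for all large $r$,
\[
 \int_{H\cap\{|X|=r\}}y\,v\dd S=\frac r3\int y\dd\sigma=0 .
\]
Since $v\ge0$ on these hemispheres, $v$ vanishes outside a bounded set. This is a contradiction.
\end{proof}

\section{Rigidity of ground states}\label{sec:rigid}
We now prove the three cases of Proposition~\ref{prop:rigid}.

\subsection{Convex nonlinearities}
Let $q\ge1$, and let $\omega_1\ne\omega_2$ be centred ground states with the same circulation. Put $v=\phi_1-\phi_2$. Since $F$ is locally Lipschitz, $|\Delta v|\le C|v|$, so $v$ vanishes on no nonempty open set. By Lemma~\ref{lem:wall}, the conditions \eqref{eq:moments} hold with
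\[
 \sigma=\omega_1-\omega_2,\qquad N=V_1-V_2,\qquad g=V_1+V_2 .
\]
By Lemma~\ref{lem:three}, after exchanging the indices if necessary, $\{v>0\}$ has two distinct components $D_1,D_2$ and $\{v<0\}$ is nonempty. Convexity of $F$ gives
\[
 \int_{D_j}|\nabla v|^2=\int_{D_j}\bigl(F(\psi_1)-F(\psi_2)\bigr)v\le\int_{D_j}F'(\psi_1)\,v^2 .
\]
The functions $v\one_{D_1}$ and $v\one_{D_2}$ contradict Lemma~\ref{lem:Courant} for $\omega_1$. This proves (1).

For the last assertion of the proposition, note that $c=c(\gamma)$ is nondecreasing, and hence differentiable almost everywhere. Let $\omega$ be a ground state at a point $\gamma>0$ of differentiability. The function $\gamma'\mapsto\cM_{\gamma'}(\omega)$ lies above $c(\gamma')$, touches it at $\gamma$, and has derivative $\kappa(\omega)$ there. Thus every ground state has circulation $c'(\gamma)$, and (1) gives uniqueness.

\subsection{Separated dipoles with $q<1$}
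Here we must linearize. We first show that the free boundary is regular also on the axis.

\begin{lemma}\label{lem:regular}
Let $q<1$ and $\gamma>0$. For a centred ground state, $\nabla\psi\ne0$ on $\{\psi=0\}$.
\end{lemma}
\begin{proof}
The dilation field $Z=(1-q)X\cdot\nabla\psi-2\psi$ is continuous and belongs to $H^1_{\rm loc}$. Since $\psi\mu=q\omega$, it solves $-\Delta Z=\mu Z$. It equals $2\gamma$ on the wall, and $Z=(1+q)Wy+2\gamma+o(1)$ at infinity. Hence $\{Z\le0\}$ is compact in $H$. By \eqref{eq:null} and Lemma~\ref{lem:Courant}, at most one nodal domain of $Z$ is relatively compact in $H$. In particular, $\{Z<0\}$ is connected.

Let $\psi_0(y)$ be the restriction of $\psi$ to the axis. There $Z$ has the sign of $(y^{-2/(1-q)}\psi_0)'$. We claim that $\{\psi_0>0\}$ is an interval. Otherwise, since $\psi_0<0$ for large $y$, there are points $y_1<y_2<y_3$ of the axis at which $Z$ is negative, positive and negative. Join the first to the third by a simple arc in $\{Z<0\}$, in the half-plane $\rho\ge0$. It contains a subarc which meets the axis only at its endpoints, one on each side of $y_2$. Rotating this subarc gives a closed surface around the point $y_2$. So $Z$ has a second relatively compact nodal domain, a contradiction.

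Let $\psi_0(y_0)=0$. By the claim, $\psi_0\le0$ on one side of $y_0$. Then $\psi$ is nonpositive and harmonic in a slab on that side, and Hopf's lemma gives $\psi_0'(y_0)\neq0$. Off the axis the assertion follows from \eqref{eq:Hopf}.
\end{proof}

To prove (2), suppose that centred ground states $\omega_n\ne\omega_*$ satisfy $\|\omega_n-\omega_*\|\to0$ and $\kappa(\omega_n)=\kappa(\omega_*)$. The functions $w_n=\phi_n-\phi_*$ tend to zero in $\cH$. By the uniform bound in Lemma~\ref{lem:EL}, they also tend to zero in $C^1(\overline H)$. Since $\gamma>0$, Lemma~\ref{lem:regular} shows that \eqref{eq:mun} holds throughout $H$, with all $\mu_n$ supported in one compact subset of $H$.

Put $v_n=w_n/\|w_n\|_\infty$, so that $v_n=G(v_n\mu_n)$. The bound $\mu_n(B_r(X))\le Cr^2$ shows that the $v_n$ are equicontinuous and decay uniformly at infinity. They are also bounded in $\cH$, since $\|\nabla v_n\|_2^2=\int v_n^2\dd\mu_n$. A subsequence thus converges uniformly to a function $v\in\cX$ with
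\[
 \|v\|_\infty=1,\qquad v=G(v\mu).
\]
By Lemma~\ref{lem:wall}, each $v_n$ satisfies \eqref{eq:moments} with $\sigma=v_n\mu_n$ and $g=V_n+V_*$. The sources stay away from the wall, so the normal derivatives converge in $L^1(\R^2)$. Also $V_n\to V_*$ uniformly. Hence $v$ satisfies \eqref{eq:moments} with $\sigma=v\mu$ and $g=2V_*$.

By Lemmas~\ref{lem:ucp} and~\ref{lem:three}, $v$ has at least three nodal domains. In view of \eqref{eq:null}, the restrictions of $|v|$ to two of them contradict Lemma~\ref{lem:Courant}. This proves (2).

\subsection{Touching dipoles with $q<1$}
Let $\gamma=0$, and let $\omega_1,\omega_2$ be centred ground states whose cores have the same area in almost every layer. By \eqref{eq:subgraph},
\[
 \int_\R f_1(x,z)\dd x=\int_\R f_2(x,z)\dd x\qquad\text{for almost every }z .
\]
So the Fourier transforms of $f_1$ and $f_2$ agree on a line through the origin. Both are radial, and therefore $f_1=f_2$. The cores thus agree up to a null set, which proves (3) for $q=0$.

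Let $0<q<1$. Since $\{\psi_i<0\}$ is open and dense in $H\setminus\Omega_i$, the two cores are the same open set $\Omega$. Both $\psi_i$ belong to $H_0^1(\Omega)$ and solve $-\Delta\psi_i=\psi_i^q$ there. We conclude as in Brezis and Oswald \cite{BO}. By \eqref{eq:Picone},
\[
 \int_\Omega\psi_2^{q+1}=\int_\Omega|\nabla\psi_2|^2\ge\int_\Omega\psi_1^{q-1}\psi_2^2,
\]
and the same holds with the indices exchanged. Adding the two inequalities gives
\[
 \int_\Omega(\psi_1^{q-1}-\psi_2^{q-1})(\psi_1^2-\psi_2^2)\ge0 .
\]
The integrand is negative wherever $\psi_1\ne\psi_2$. Hence $\omega_1=\omega_2$, and the proof of Proposition~\ref{prop:rigid} is complete.\qed

\section{Stability and the alignment of the layers}\label{sec:stab}

\subsection{Conserved quantities}
The kernel which gives $u$ in terms of $\omega$ is $O(|X|^{-2})$, and its gradient is $O(|X|^{-3})$. For $\omega\in L^1\cap L^\infty$ the velocity is therefore bounded, log-Lipschitz and divergence free. Yudovich's construction \cite{Yud,MP} uses only these kernel bounds and their consequences. For bounded, compactly supported $\omega_0$, it gives a unique global solution $\omega(t)=\omega_0\circ\Xi_t^{-1}$, where $\Xi_t$ is the measure-preserving flow of $u$.

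By uniqueness, oddness in $y$ persists. The flow then preserves $H$, and $t\mapsto\omega(t)$ is continuous in the norm $\|\cdot\|$. Energy and impulse are conserved, since
\[
 \frac{\dd E}{\dd t}=\int\omega\,u\cdot\nabla\phi=0,\qquad
 \frac{\dd I}{\dd t}=\int\Delta\phi\,\partial_x\phi=0 .
\]
So are $S$ and $\kappa$. The flow also preserves $z$. Hence, for every Lipschitz function $\Theta$ with $\Theta(0)=0$, the layer profile
\[
 m_\Theta[\omega](z)=\int_0^\infty\!\!\int_\R\Theta(\omega(x,y,z))\dd x\dd y
\]
is independent of time. The map $m_\Theta$ is Lipschitz from $L^1(H)$ to $L^1(\R)$.

\subsection{Proof of the main theorem}
The selection of minimal circulation in the patch case follows \cite{ACJSW}. Conserved distribution functions are used to separate optimizers in \cite{CWZ}, in a different setting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $\omega_*$ centred. In case (2) of Proposition~\ref{prop:rigid}, decrease $\varepsilon$ so that no other centred ground state with the same circulation lies within distance $2\varepsilon$ of $\omega_*$. Let $d(\omega)=\inf_s\|\omega(\cdot+se_1)-\omega_*\|$.

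Suppose that the theorem fails. By continuity in time, there are data $\omega_{0,n}\to\omega_*$ and times $t_n$ at which the corresponding solutions, denoted by $\omega_n$, satisfy $d(\omega_n)=\varepsilon$. The norm $\|\cdot\|$ controls the $L^{6/5}$ norm, so $E(\omega_{0,n})\to E(\omega_*)$. The conservation laws give
\[
 \cA(\omega_n)\to c,\qquad K(\omega_n)\to0,\qquad\kappa(\omega_n)\to\kappa(\omega_*).
\]
By Propositions~\ref{prop:compact} and~\ref{prop:exist}, along a subsequence, suitable translates $\tilde\omega_n=\omega_n(\cdot+(x_n,0,z_n))$ converge to a centred ground state $\omega$.

We first show that $\kappa(\omega)=\kappa(\omega_*)$. If $\gamma>0$, this is part of Proposition~\ref{prop:compact}. If $q>0$, then for each $\lambda>0$ the conserved functional $\int(\omega-\lambda)_+$ is continuous on $L^p$. It thus has the same value at $\omega$ and $\omega_*$, and we let $\lambda\downarrow0$. If $q=\gamma=0$, Fatou's lemma gives $\kappa(\omega)\le\kappa(\omega_*)$, and equality follows from the choice of $\omega_*$. Scheff\'e's lemma now gives convergence in $L^1$. In every case, therefore,
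\[
 \|\tilde\omega_n-\omega\|\to0 .
\]

Next we use the layers. Since $m_\Theta[\omega_n]=m_\Theta[\omega_{0,n}]\to m_\Theta[\omega_*]$, we have
\[
 m_\Theta[\omega_*](\cdot+z_n)\to m_\Theta[\omega]\qquad\text{in }L^1(\R).
\]
For $\Theta(s)=s$, the profiles $m_\Theta[\omega_*]$ and $m_\Theta[\omega]$ are even, nonnegative, nonzero and compactly supported. Hence $z_n$ is bounded, and comparison of barycentres gives $z_n\to0$. It follows that $d(\omega)=\varepsilon$, and that $m_\Theta[\omega]=m_\Theta[\omega_*]$ for every $\Theta$.

Taking $\Theta(s)=\min\{ks,1\}$ and letting $k\to\infty$, we see that the two cores have the same area in almost every layer. In cases (1) and (3) of Proposition~\ref{prop:rigid} we conclude that $\omega=\omega_*$, which contradicts $d(\omega)=\varepsilon$.

In case (2), recall that symmetric decreasing rearrangement does not increase $L^r$ distances \cite[Theorem 3.5]{LL}. Applied in $\xi$ for each $y$, this gives $\|\omega-\omega_*\|=d(\omega)=\varepsilon$, contrary to the choice of $\varepsilon$. This proves \eqref{eq:stability}. The assertion about Berestov's dipole follows from Proposition~\ref{prop:exist}(2).
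\end{proof}

\end{document}
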